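\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Des}{\mathit{Des}}
\newcommand{\Neg}{\mathit{Neg}}
\newcommand{\Par}{\mathit{Par}}
\newcommand{\Row}{\mathit{Row}}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\SYT}{\mathit{SYT}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ple}{P^{\trianglelefteq}}
\newcommand{\Plt}{P^{\vartriangleleft}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{youngthm}{Young's Theorem}
\newtheorem*{youngrule}{Young's Rule}
\numberwithin{equation}{section}

\title{Descent Representations and the Rearrangement Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
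The theorem of Adin, Brenti and Roichman on the irreducible constituents of
descent representations is given a short proof, the same for types $A$ and
$B$. An exchange argument finds the leading term of the product of a
monomial symmetric polynomial and a Young-symmetrized monomial. Together with
Young's rule, this yields an explicit basis of each multiplicity space.
No straightening algorithm or character computation is needed. The descent
bases and the related multivariate identities are recovered from a degenerate
case of the same argument.
\end{abstract}

\section{Introduction}

\subsection{Outline}

Dominance order on the exponents of monomials filters the coinvariant algebra
of a Weyl group of type $A$ or $B$. The factors of this filtration are the
{\it descent representations} of Adin, Brenti and Roichman. The main theorem
of their paper \cite{ABR} says that the multiplicities of irreducibles in
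these factors count standard Young tableaux with a prescribed descent set
(and, in type $B$, a prescribed negative set). It refines theorems of Lusztig
and Stanley \cite{St79} and of Stembridge \cite{Stem}.

The proof in \cite{ABR} has two stages, each carried out for both types.
First, a straightening algorithm going back to Allen \cite{Al1} is combined
with the known dimension of the coinvariant algebra to obtain a monomial basis
adapted to the filtration. Then graded traces are computed in this basis, and
are decomposed using the Frobenius formula and a multivariate specialization
of Schur functions. The extensions by Bagno and Biagioli \cite{BB} and by
Meyer \cite{Me} follow this plan. Other approaches to these modules use
Stanley-Reisner rings \cite{GS, Kr}, nonsymmetric Jack polynomials \cite{Gr}
or colored quasisymmetric functions \cite{Mo}.

Here we bypass both stages and write down a basis of each multiplicity space.
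The proof consists of two elementary lemmas and a dimension count.
Lemma~\ref{l.std} is the usual standardization of tableaux, which is also a
step in \cite{ABR}. Lemma~\ref{l.lead} finds a leading term by maximizing a
Euclidean norm. The only outside input is the classical construction of the
irreducible representations, and Young's rule. Nothing about the coinvariant
algebra is assumed, not even its dimension.

Several ingredients have earlier sources. Up to conventions, our basis
elements are the higher Specht polynomials of Ariki, Terasoma and Yamada
\cite{TY, ATY}, and parts (1) and (2) of Theorem~\ref{t.basis} are a version
of their basis theorem. That their methods also lead to the signed descent
basis is remarked in \cite[\S 5.3]{ABR}. For related bases see \cite{Al2},
and for semistandard versions see \cite{GR, Ze, CGH}. The closest argument we
know is that of Gillespie and Rhoades \cite[\S 2]{GR}. They multiply higher
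Specht polynomials by symmetric polynomials and count the products by
standardization, quoting linear independence from \cite{ATY}.
Standardization belongs to Stanley's theory of $(P,\omega)$-partitions
\cite{St72}; see also \cite[Lemma 3.1]{Stem}. Our exchange step is the one
which proves the rearrangement inequality \cite[\S 10.2]{HLP}, and ordering
weights by length is a familiar device in Lie theory (see, e.g., \cite{vdK}).
What we add is the direct proof of independence by Lemma~\ref{l.lead}, and
its application to the dominance filtration.

\subsection{Main Results}

Throughout, either $W=S_n$ and $r=1$ (type $A$), or $W=B_n$ and $r=2$
(type $B$). The group $W$ acts on $P:=\Q[x_1,\dots,x_n]$ by permutations,
respectively signed permutations, of the variables. Let $I$ be the ideal
generated by the invariants with zero constant term.

Let $\Par$ be the set of weakly decreasing vectors in $\N^n$, where
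$\N=\{0,1,\dots\}$. For $u\in\N^n$ let $\la(u)\in\Par$ be its decreasing
rearrangement. For $\la\in\Par$ let $P_\la$, $\Ple_\la$ and $\Plt_\la$ be the
spans of the monomials $x^u$ with $\la(u)=\la$, $\la(u)\trianglelefteq\la$ and
$\la(u)\vartriangleleft\la$, respectively, where $\trianglelefteq$ is
dominance order. The descent representations are the $W$-modules
\[
R_\la:=(\Ple_\la+I)/(\Plt_\la+I).
\]

For $S_1\subseteq[n-1]$ and $S_2\subseteq[n]$, with $S_2=\emptyset$ in type
$A$, let $\la_{S_1,S_2}$ be the vector with $i$-th entry
\[
r\cdot|\{j\in S_1\mid j\ge i\}|+|S_2\cap\{i\}| .
\]
This vector determines $S_1$ and $S_2$. If $X$ is a standard tableau or an
element of $W$, with descent set $\Des(X)$ and negative set $\Neg(X)$ (see
Section~2), put
\[
f(X)=(f_1(X),\dots,f_n(X)):=\la_{\Des(X),\Neg(X)} .
\]

\subsubsection{Decomposition into Irreducibles}

The irreducible $W$-modules $V^\mu$ are indexed by {\it shapes} $\mu$: the
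partitions of $n$ in type $A$, and the bipartitions $(\mu^1,\mu^2)$ of $n$ in
type $B$. The main theorem, \cite[Theorems 1.4 and 1.5]{ABR}, is the
following.

\begin{thm}\label{t.main} {\rm [See Subsection~\ref{s.proof}]}
For every $\la\in\Par$ and every shape $\mu$, the multiplicity of $V^\mu$ in
$R_\la$ is $|\{T\in\SYT(\mu)\mid f(T)=\la\}|$. In particular, for
$\la=\la_{S_1,S_2}$ it is
\[
|\{T\in\SYT(\mu)\mid \Des(T)=S_1,\ \Neg(T)=S_2\}| .
\]
\end{thm}

\subsubsection{Descent Bases and Identities}

The other five theorems stated in \cite[\S 1.2]{ABR} are not used in the
proof, and we obtain them afterwards as corollaries. They are the
decomposition of the homogeneous components of $P/I$ in both types
(Corollary~\ref{c.hom}), the descent basis (Corollary~\ref{c.descent}), and
two multivariate identities (Corollaries~\ref{c.id1} and~\ref{c.id2}).

\section{Preliminaries}

\subsection{Notations}

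Put $[n]:=\{1,\dots,n\}$. The sum of the entries of a vector $v$ is $|v|$, and
its Euclidean norm is $\|v\|$. For $\kappa,\la\in\Par$, the relation
$\kappa\trianglelefteq\la$ means that
$\kappa_1+\dots+\kappa_k\le\la_1+\dots+\la_k$ for all $k$, with equality for
$k=n$. For $\sigma\in W$ put
\[
\Des(\sigma):=\{i\in[n-1]\mid\sigma(i)>\sigma(i+1)\},\qquad
\Neg(\sigma):=\{i\in[n]\mid\sigma(i)<0\}.
\]

The ring $\Lambda$ of $W$-invariants consists of the symmetric polynomials in
$x_1^r,\dots,x_n^r$. It has the basis
\[
m_\nu:=\sum_{\la(b)=r\nu}x^b\qquad(\nu\in\Par).
\]
The $m_\nu$ with $\nu\ne0$ span an ideal $\Lambda_+$ of $\Lambda$, and
$I=\Lambda_+P$.

\subsection{Diagrams and Tableaux}

By a {\it diagram} we mean a skew Young diagram $D$ with $n$ cells, in English
notation. In type $B$ some cells may be declared {\it negative}; these must
lie strictly south and strictly west of all the others. Put $\eps(c):=1$ if
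the cell $c$ is negative, and $\eps(c):=0$ otherwise. A shape $\mu$ is
regarded as a diagram. In type $B$ this is done by placing $\mu^2$ southwest
of $\mu^1$ and declaring the cells of $\mu^2$ negative. Diagrams other than
shapes are needed only in Sections 5 and 6.

We fix a bijection between the cells of $D$ and the variables. Exponent
vectors $u\in\N^n$ are then the same as fillings $u:D\to\N$. A filling $u$ is
{\it semistandard} if it decreases weakly along rows, decreases strictly down
columns, and satisfies $u\equiv\eps\pmod r$.

A {\it standard tableau} $T\in\SYT(D)$ is a numbering $c_1,\dots,c_n$ of the
cells in which the numbers increase along rows and down columns. The cell
$c_{i+1}$ cannot be weakly northwest of $c_i$. Nor can it be strictly south and
strictly east of $c_i$, since a third cell would then have a number between
$i$ and $i+1$. Hence
\begin{align*}
\Des(T)&:=\{i\mid c_{i+1}\text{ is strictly south of }c_i\}\\
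&\phantom{:}=\{i\mid c_{i+1}\text{ is weakly west of }c_i\}.
\end{align*}
Put $\Neg(T):=\{i\mid c_i\text{ is negative}\}$. A function on $D$ {\it
decreases along} $T$ if its values at $c_1,\dots,c_n$ decrease. For
$\kappa\in\N^n$ let $\kappa^T$ be the filling $c_i\mapsto\kappa_i$.

\subsection{Young Symmetrizers}

Let $\Row$ and $\Col$ be the groups of permutations of the cells which
preserve each row, respectively each column, of $D$. Let $p\in\Q W$ be $1$ in
type $A$, and $\prod_{c}\frac12(1+(-1)^{\eps(c)}\eta_c)$ in type $B$, where
$\eta_c$ changes the sign of $x_c$. The idempotent $p$ commutes with $\Row$
and $\Col$. It fixes $x^u$ if $u\equiv\eps\pmod r$, and kills it otherwise.
Define
\[
y=y_D:=\sum_{\gamma\in\Col}\ \sum_{\rho\in\Row}\sgn(\gamma)\,\gamma\rho\,p .
\]
We quote two textbook facts about $S_n$.

\begin{youngthm} {\rm \cite[\S 7.2, \S 7.4]{Fu}}
For $W=S_n$ and a partition $\mu$ of $n$, the element $y_\mu$ is a nonzero
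multiple of an idempotent, and $\Q S_n\,y_\mu$ is the absolutely irreducible
module $V^\mu$.
\end{youngthm}

\begin{youngrule} {\rm \cite[Theorem 2.11.2]{Sa}}
Let $w$ be a word of length $n$ over a linearly ordered alphabet. The
multiplicity of $V^\mu$ in the permutation module on the rearrangements of $w$
is the number of ways to fill $\mu$ with the letters of $w$ so that rows
increase weakly and columns increase strictly.
\end{youngrule}

In type $B$, the module $V^{(\mu^1,\mu^2)}$ is induced from the
$B_{|\mu^1|}\times B_{|\mu^2|}$-module $V^{\mu^1}\otimes V^{\mu^2}$, on which
$\eta_c$ acts as $(-1)^{\eps(c)}$. These modules are absolutely irreducible
and form a complete list \cite[Ch.~I, Appendix B]{Md}. In our notation, these
facts read as follows.

\begin{pro}\label{p.young}
Let $D$ be a shape $\mu$. Then:
\begin{itemize}
\item[\rm(1)] $y$ is a nonzero multiple of an idempotent.
\item[\rm(2)] For each $\la\in\Par$, $\dim yP_\la$ is the number of
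semistandard fillings $u$ of $D$ with $\la(u)=\la$.
\item[\rm(3)] For each finite dimensional $W$-module $M$, $\dim yM$ is the
multiplicity of $V^\mu$ in $M$.
\end{itemize}
\end{pro}

\begin{proof}
In type $A$, (1) and (3) follow from Young's Theorem, as
$yM\cong\operatorname{Hom}_W(\Q Wy,M)$. Part (2) is then Young's Rule for the
alphabet $\N$ with its order reversed.

In type $B$, $y$ is the commuting product of $p$ and the symmetrizers of
$\mu^1$ and $\mu^2$, which gives (1). By Frobenius reciprocity, the
multiplicity of $V^\mu$ in $M$ equals that of $V^{\mu^1}\otimes V^{\mu^2}$ in
the $S_{|\mu^1|}\times S_{|\mu^2|}$-module $pM$, which gives (3). A basis of
$pP_\la$ is given by the ways to place the even entries of $\la$ in $\mu^1$
and the odd entries in $\mu^2$. If there are none, both numbers in (2) are
zero. Otherwise $pP_\la$ is the tensor product of two permutation modules, and
we apply Young's Rule to each.
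\end{proof}

\section{Construction of the Basis}

Fix a diagram $D$. For $T\in\SYT(D)$ define
\[
F_T:=y\,x^{a},\qquad\text{where } a=f(T)^T .
\]
In this section we index the products $m_\nu F_T$ by the semistandard
fillings, and show that each product has its index as leading exponent. Both
steps use the perturbation
\[
\delta(c):=2^{-j}\qquad\text{for a cell $c$ in column } j\ge1 .
\]
All that matters is that $\delta$ takes values in $(0,1)$, is constant on
columns, and decreases strictly from west to east.

\subsection{Standardization}

\begin{lem}\label{l.std}
The map $(T,\nu)\mapsto u:=(f(T)+r\nu)^T$ is a bijection from
$\SYT(D)\times\Par$ onto the set of semistandard fillings of $D$. Moreover,
$u+\delta$ decreases strictly along $T$, and hence $\la(u)=f(T)+r\nu$.
\end{lem}

\begin{proof}
Let $u\equiv\eps\pmod r$ be a filling. It is semistandard exactly when
$u+\delta$ decreases strictly along both rows and columns. The values of
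$u+\delta$ are then distinct, because different columns have different
fractional parts. So $u$ is semistandard exactly when $u+\delta$ decreases
strictly along some $T\in\SYT(D)$, and this $T$ is unique.

Now fix $T$, and write $u(c_i)=rk_i+\eps(c_i)$ with $k_i\in\N$. The function
$\eps+\delta$ takes values in $(0,r)$, is constant on columns, and decreases
strictly from west to east. Therefore
$(u+\delta)(c_i)>(u+\delta)(c_{i+1})$ means that $k_i\ge k_{i+1}$, with strict
inequality if $i\in\Des(T)$. This holds for all $i$ exactly when the numbers
$\nu_i:=k_i-|\{j\in\Des(T)\mid j\ge i\}|$ decrease weakly. Finally,
$\nu_n=k_n\ge0$ and $u=(f(T)+r\nu)^T$.
\end{proof}

\subsection{The Leading Term}

Let $v,w$ be real vectors with $v(c)<v(e)$ and $w(c)>w(e)$. Exchanging the
entries $v(c)$ and $v(e)$ increases $\|v+w\|^2$ by
\begin{equation}\label{e.swap}
2\,(v(e)-v(c))\,(w(c)-w(e))>0 .
\end{equation}

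\begin{lem}\label{l.lead}
Let $T\in\SYT(D)$, $\nu\in\Par$ and $u=(f(T)+r\nu)^T$. Then $x^u$ occurs in
$m_\nu F_T$. If $x^v$ also occurs, where $v\ne u$ is semistandard, then
$\|v+\delta\|<\|u+\delta\|$.
\end{lem}

\begin{proof}
Put $a:=f(T)^T$ and $b:=(r\nu)^T$, so that $u=a+b$. By Lemma~\ref{l.std}, $a$
and $u$ are semistandard, and $a+\delta$ decreases strictly along $T$. Since
$m_\nu$ is symmetric, $m_\nu F_T$ is a positive multiple of
\begin{equation}\label{e.expand}
\sum_{\gamma\in\Col}\sgn(\gamma)\,\gamma\sum_{a',\,b'}x^{a'+b'},
\end{equation}
where $a'$ runs over the rearrangements of $a$ within rows, and $b'$ over all
rearrangements of $b$.

Choose $(a',b')$ so that $\|a'+b'+\delta\|$ is maximal. We claim that
$(a',b')=(a,b)$. Any two entries of $b'$ may be exchanged, so
\eqref{e.swap} gives
\begin{equation}\label{e.similar}
(a'+\delta)(c)<(a'+\delta)(e)\ \Longrightarrow\ b'(c)\le b'(e).
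\end{equation}
Suppose that $c$ is west of $e$ in the same row, and that $a'(c)<a'(e)$. Then
\eqref{e.similar} applies, so $(a'+b')(c)<(a'+b')(e)$, while
$\delta(c)>\delta(e)$. By \eqref{e.swap}, exchanging the entries at $c$ and
$e$ in both $a'$ and $b'$ increases the norm, a contradiction. Thus the rows
of $a'$ decrease weakly, that is, $a'=a$. Now \eqref{e.similar} says that $b'$
decreases weakly along $T$, that is, $b'=b$.

Column permutations fix $\delta$, and so preserve $\|v+\delta\|$. Hence the
terms of \eqref{e.expand} for which this norm is maximal are exactly
$\sgn(\gamma)\,\gamma x^u$ for $\gamma\in\Col$. As the columns of $u$ decrease
strictly, only the term with $\gamma=1$ has a semistandard exponent.
\end{proof}

\noindent{\bf Example.} In type $A$ take $D=(2,1)$, with $x_1,x_2$ in the
first row and $x_3$ in the second. Then $\delta=(\frac12,\frac14,\frac12)$.
Let $T$ have $1,3$ in its first row, so that $f(T)=(1,0,0)$ and
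$F_T=x_1-x_3$. For $\nu=(1,1,0)$,
\[
m_\nu F_T=x_1^2x_3+x_1^2x_2-x_1x_3^2-x_2x_3^2 .
\]
The semistandard exponents here are $u=(2,0,1)$ and $v=(2,1,0)$, and indeed
$\|u+\delta\|^2=\frac{137}{16}>\frac{129}{16}=\|v+\delta\|^2$.

\section{Decomposition of Descent Representations}

\subsection{Proof of Theorem~\ref{t.main}}\label{s.proof}

By Proposition~\ref{p.young}(3), Theorem~\ref{t.main} follows from part (3) of
the next theorem, applied to $D=\mu$.

\begin{thm}\label{t.basis}
Let $D$ be a shape, or any other diagram for which statements {\rm(1)} and
{\rm(2)} of Proposition~\ref{p.young} hold. Then:
\begin{itemize}
\item[\rm(1)] The $F_T$, for $T\in\SYT(D)$, form a basis of $yP$ over
$\Lambda$.
\item[\rm(2)] Their images form a basis of $y(P/I)$ over $\Q$.
\item[\rm(3)] For each $\la\in\Par$, the images of the $F_T$ with $f(T)=\la$
form a basis of $yR_\la$ over $\Q$.
\end{itemize}
\end{thm}

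\begin{proof}
For a semistandard filling $u=(f(T)+r\nu)^T$ write $G_u:=m_\nu F_T$. The $G_u$
are linearly independent. Indeed, among the $G_u$ appearing in a nontrivial
relation choose one with $\|u+\delta\|$ maximal. By Lemma~\ref{l.lead}, $x^u$
occurs in this $G_u$ and in no other term of the relation, which is absurd.

Next, $G_u=y(m_\nu x^a)$ with $a=f(T)^T$. In a monomial of $m_\nu x^a$, any
$k$ of the exponents add up to at most $\sum_{i\le k}(f_i(T)+r\nu_i)$, with
equality for $k=n$. Hence $G_u\in y\Ple_{\la(u)}$. Counting dimensions by
Proposition~\ref{p.young}(2), we conclude that
\begin{align}
\{G_u\mid\la(u)\trianglelefteq\la\}&\ \text{ is a basis of }\ y\Ple_\la,
\label{e.le}\\
\{G_u\mid\la(u)\vartriangleleft\la\}&\ \text{ is a basis of }\ y\Plt_\la.
\label{e.lt}
\end{align}
In particular the $G_u$ form a basis of $yP$, which is (1). It follows that
$yI=\Lambda_+\,yP=\sum_T\Lambda_+F_T$, so that
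\begin{equation}\label{e.I}
\{m_\nu F_T\mid\nu\ne0\}\ \text{ is a basis of }\ yI .
\end{equation}

Since $y$ is a nonzero multiple of an idempotent, $y(M/N)=yM/yN$ for all
$W$-modules $N\subseteq M$. Thus \eqref{e.I} gives (2), and
\[
yR_\la=(y\Ple_\la+yI)/(y\Plt_\la+yI).
\]
All the spaces on the right are spanned by subsets of the one basis $\{G_u\}$.
So the quotient has a basis consisting of the elements listed in
\eqref{e.le} but not in \eqref{e.lt} or \eqref{e.I}. These are the $F_T$ with
$f(T)=\la$.
\end{proof}

This completes the proof of the main theorem, for both types.

\subsection{Homogeneous Components}

Let $R_k$ be the component of degree $k$ of $P/I$. The following corollary
contains the Lusztig-Stanley and Stembridge theorems, as well as
\cite[Theorems 1.2 and 1.3]{ABR}.

\begin{cor}\label{c.hom}
The multiplicity of $V^\mu$ in $R_k$ is the number of $T\in\SYT(\mu)$ with
$|f(T)|=k$. Moreover,
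\[
R_k\cong\bigoplus_{S_1,S_2}R_{\la_{S_1,S_2}}
\]
as $W$-modules, summed over the pairs with $\la_{S_1,S_2}\in\Par$ and
$r\sum_{i\in S_1}i+|S_2|=k$.
\end{cor}

\begin{proof}
The polynomial $F_T$ is homogeneous of degree
$|f(T)|=r\sum_{i\in\Des(T)}i+|\Neg(T)|$, so the first statement follows from
Theorem~\ref{t.basis}(2). Each $f(T)$ lies in $\Par$ by Lemma~\ref{l.std}.
Theorem~\ref{t.main} now shows that the two modules have the same
multiplicities.
\end{proof}

\section{The Descent Bases}

We now apply Theorem~\ref{t.basis} to diagrams with trivial row and column
groups. For $\sigma\in W$ let
\[
b_\sigma:=\prod_{i=1}^n x_{|\sigma(i)|}^{f_i(\sigma)} .
\]
In type $A$ these are the descent monomials of Garsia and Stanton \cite{GS}
(see also \cite{Gar, Stg}). In type $B$ they were introduced in \cite{ABR}.

There are $r^n$ possibilities for the set of values
$E=\{\sigma(1),\dots,\sigma(n)\}$. Given $E=\{\alpha_1<\dots<\alpha_n\}$, let
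$D_E$ be the diagram whose $j$-th cell lies in column $j$ and row $n+1-j$,
carries the variable $x_{|\alpha_j|}$, and is negative if $\alpha_j<0$. The
elements $\sigma\in W$ with set of values $E$ correspond bijectively to the
tableaux $T\in\SYT(D_E)$: put $i$ in the $j$-th cell when
$\sigma(i)=\alpha_j$. Under this correspondence
\begin{equation}\label{e.scatter}
\Des(T)=\Des(\sigma),\qquad\Neg(T)=\Neg(\sigma),\qquad F_T=b_\sigma .
\end{equation}
The next corollary contains \cite[Theorem 1.1]{ABR}.

\begin{cor}\label{c.descent}
The monomials $b_\sigma$, for $\sigma\in W$, form a basis of $P$ over
$\Lambda$, and their images form a basis of $P/I$. The images of those with
$f(\sigma)=\la$ form a basis of $R_\la$.
\end{cor}

\begin{proof}
For $D=D_E$ we have $y=p$, and every filling $u\equiv\eps\pmod r$ is
semistandard. So statements (1) and (2) of Proposition~\ref{p.young} hold
trivially, and Theorem~\ref{t.basis} applies. As $E$ varies, the elements
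$y_{D_E}$ are orthogonal idempotents with sum $1$. Hence
$M=\bigoplus_E y_{D_E}M$ for $M=P$, $P/I$ and $R_\la$. Now use
\eqref{e.scatter}.
\end{proof}

\noindent{\bf Remark.} Thus $R_\la\ne0$ exactly when $\la=f(\sigma)$ for some
$\sigma\in W$. In type $B$ it is not enough that $\la$ be a partition of the
form $\la_{S_1,S_2}$ (compare \cite[Corollary 5.6]{ABR}). For $n=2$ we have
$\la_{\{1\},\{1\}}=(3,0)$, but $R_{(3,0)}=0$ because
$x_1^3\equiv-x_1x_2^2$ and $x_2^3\equiv-x_1^2x_2$ modulo $I$. This agrees with
Theorem~\ref{t.main}, since no tableau with two cells has
$\Des(T)=\Neg(T)=\{1\}$.

\section{Combinatorial Identities}

For completeness we derive \cite[Theorems 1.6 and 1.7]{ABR}. The derivation
is that of \cite[\S 6.1]{ABR}, with Lemma~\ref{l.std} supplying the
bijections. Write $q^v:=q_1^{v_1}\cdots q_n^{v_n}$. Note that $\dim P_\la$ is
the multinomial coefficient counting the rearrangements of $\la$.

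\begin{cor}\label{c.id1}
In both types,
\[
\sum_{\la\in\Par}(\dim P_\la)\,q^\la=
\frac{\sum_{\sigma\in W}q^{f(\sigma)}}
{\prod_{i=1}^n\bigl(1-(q_1\cdots q_i)^r\bigr)} .
\]
\end{cor}

\begin{proof}
The left-hand side is $\sum_{u\in\N^n}q^{\la(u)}$, and each $u$ is a
semistandard filling of exactly one $D_E$. By Lemma~\ref{l.std} and
\eqref{e.scatter}, the sum equals
$\sum_{\sigma\in W}q^{f(\sigma)}\sum_{\nu\in\Par}q^{r\nu}$. Summing over the
differences $\nu_i-\nu_{i+1}$, with $\nu_{n+1}=0$, produces the denominator.
\end{proof}

Let $d_i(\sigma)$ and $n_i(\sigma)$ count the elements $j\ge i$ of
$\Des(\sigma)$ and of $\Neg(\sigma)$, respectively.

\begin{cor}\label{c.id2}
With $f$ taken in type $B$,
\[
\sum_{\sigma\in B_n}\prod_{i=1}^nq_i^{d_i(\sigma)+n_i(\sigma^{-1})}
=\sum_{\sigma\in B_n}q^{f(\sigma)} .
\]
\end{cor}

\begin{proof}
Both sides are equal to
\[
\Bigl(\sum_{\pi\in S_n}\prod_{i=1}^nq_i^{d_i(\pi)}\Bigr)
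\prod_{j=1}^n(1+q_1\cdots q_j).
\]
For the right-hand side, compare the cases $r=1$ and $r=2$ of
Corollary~\ref{c.id1}. For the left-hand side, specify $\sigma$ by its set of
values $E$ and by the relative order $\pi\in S_n$ of these values. Then
$d_i(\sigma)=d_i(\pi)$ and
$\prod_iq_i^{n_i(\sigma^{-1})}=\prod_{j\in J}q_1\cdots q_j$, where
$J=\{j\in[n]\mid-j\in E\}$ runs through all subsets of $[n]$.
\end{proof}

\end{document}
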